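# Opers with minimal punctures and the twisted superpotentials of linear and circular quivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nekrasov, Rosly and Shatashvili proposed that the effective twisted superpotential of a class $\mathcal S$ theory generates the locus of opers. We prove this for the linear and circular $SU(K)^r$ quivers, for all $K$ and $r$, at weak coupling and generic parameters. These are all the theories whose curve is glued along maximal punctures from spheres with two maximal punctures and one minimal puncture. Starting from the sum over Young diagrams, we show that its Nekrasov–Shatashvili limit exists and converges. We then show that its derivatives are the higher twist coordinates of the opers. The correspondence is thus an identity of holomorphic functions.

## 1 Introduction and summary

Consider a class $\mathcal S$ theory of type $A_{K-1}$ with curve $C$ [5]. We assume that $C$ is glued along maximal punctures from spheres with two maximal punctures and one minimal puncture. These are the surfaces on which Hollands and Kidwai [1] define higher length-twist coordinates. The theory is then an $SU(K)^r$ quiver gauge theory, linear if $C$ is a sphere and circular if $C$ is a torus.

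### 1.1 Effective twisted superpotential

The Nekrasov partition function $Z$ [3] depends on Coulomb and mass parameters $a$, couplings $q=(q_1,\dots,q_r)$, and deformation parameters $\epsilon_1,\epsilon_2$. In units where $\epsilon_1=1$, the effective twisted superpotential [4] is

$$\widetilde W^{\rm eff}=-\lim_{\epsilon_2\to0}\epsilon_2\log Z=\widetilde W_{\rm clas}+\widetilde W_{\text{1-loop}}+\widetilde W_{\rm inst}.$$

The sign is chosen to match the explicit formulae of [1]. In the instanton part the limit is taken at each order in $q$. Individual Young diagrams have poles of arbitrarily high order at $\epsilon_2=0$, so both the existence of the limit and the convergence of the resulting series require proof.

### 1.2 Nekrasov–Rosly–Shatashvili correspondence

The proposal of [2], made for $K=2$, is that the opers on $C$ form the graph of $d\widetilde W^{\rm eff}$ in complexified length-twist coordinates. For $K=2$ it is supported by arguments based on the semiclassical limit of Liouville theory [6–8].

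Hollands and Kidwai [1] extended the proposal to higher rank. On the four-punctured sphere they checked it through one instanton for $K=2$ and through one loop for $K=3$.

Jeong and Nekrasov [9] then derived it to all orders on that surface for $K=2,3$, by analytically continuing surface defect partition functions. They also constructed Darboux coordinates for all linear quivers. The four-punctured statement is used for general $K$ in [10]. More recently, nonlinear integral equations have given direct proofs for higher rank Mathieu opers [11] and for Heun's equation [12], with the superpotential represented through the integral equation.

The limit itself has been studied by cluster expansions [4, 13]. For Virasoro blocks, which correspond to $K=2$, exponentiation is treated in [14] and convergence in [12, 15, 16]. Convergence of quiver instanton sums at fixed non-real $\epsilon_1/\epsilon_2$ is proved in [17].

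### 1.3 Summary of results

The superpotential is defined precisely in §2, the length-twist coordinates $(a_{i\alpha},\tau_{i\alpha})$ in §3, and the opers and their accessory parameters $E_i$ in §4.

**Theorem.** *Take a linear or circular quiver with $K\ge2$ and $r\ge1$, and let $a^0$ satisfy the genericity condition (2.2). There are a neighbourhood $U$ of $a^0$ in the space of Coulomb parameters and a polydisc $\Delta$ around $q=0$ with the following properties.*

*(i) Every coefficient of $\epsilon_2\log Z_{\rm inst}$ is regular at $\epsilon_2=0$. The series $\widetilde W_{\rm inst}$ converges to a holomorphic function on $U\times\Delta$.*

*(ii) There is a unique holomorphic family of opers $\mathbf D(a,q)$ with lengths $a_{i\alpha}$ that degenerates at $q=0$ to the hypergeometric opers (4.3). Its accessory parameters are*

$$E_i=q_i\frac{\partial\widetilde W^{\rm eff}}{\partial q_i}+\sum_{j<i\le k}\frac{\nu_j\,z_k}{z_j-z_k},\tag{1.1}$$

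*where $z_j$ and $\nu_j$ are the positions and mass parameters of the minimal punctures.*

*(iii) When all $q_i\neq0$, the twists of $\mathbf D(a,q)$ are*

$$\boxed{\ \tau_{i\alpha}-\tau_{i\beta}=\Big(\frac{\partial}{\partial a_{i\alpha}}-\frac{\partial}{\partial a_{i\beta}}\Big)\widetilde W^{\rm eff}\ }\tag{1.2}$$

*where both sides are defined modulo $\pi\mathrm i$. Hence $W^{\rm oper}=\widetilde W^{\rm eff}$, up to a term independent of the Coulomb parameters.*

For $K\ge3$ we know of no earlier proof of (iii), or of the convergence in (i), for a quiver with several gauge groups or for a circular quiver. This includes the $\mathcal N=2^*$ theory. The proof uses neither the AGT correspondence nor a saddle point approximation. It does not cover pairs of pants glued along all three boundaries.

The strategy is to show that the two sides of (1.2) have the same leading term as $q\to0$ and the same $q$-derivatives. Several ingredients are known:

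- The limit shape of the Young diagrams appears in [18, 19].
- The pole cancellation in §6.2 is Nekrasov's $qq$-character identity [20].
- The ordered product in §6.2 is due to Nekrasov, Pestun and Shatashvili [19], and was developed for circular quivers by Grekov and Nekrasov [21].
- The variational argument in §5.2 is of the kind used in [22, 23].

We add a direct proof that the limit exists and factorizes, a proof that the ordered product defines a convergent oper with lengths exactly $a_{i\alpha}$, and the computation of its twists.

### 1.4 Outline of the paper

Sections 2–4 set up the gauge theories, the coordinates and the opers. In §5 we compute the leading term and the $q$-derivatives of the twists. In §6 we construct the opers from the instanton sum. Section 7 completes the proof and gives examples.

### Notational conventions

We write $\eta=\epsilon_2$, $\theta=z\partial_z$ and $\partial_{i\alpha}=\partial/\partial a_{i\alpha}$. Greek indices run from $1$ to $K$. In a product of operators the index increases from left to right. The symbol $\doteq$ means equality up to a nonzero factor independent of $\alpha$.

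## 2 Class S geometry

### 2.1 Linear and circular quivers

Each pair of pants has two maximal ends, so $C$ is a chain or a cycle. Let $0<|q_i|<1$, and put $z_0=1$ and $z_i=q_iz_{i-1}$.

- **Linear quiver.** $C$ is the sphere with maximal punctures $0,\infty$ and minimal punctures $z_0,\dots,z_r$. The nodes are $i=0,\dots,r+1$, and the two end nodes are flavour nodes.
- **Circular quiver.** We let $i\in\mathbb Z$ and $q_{i+r}=q_i$. Then $C=\mathbb C^*/\mathsf q^{\mathbb Z}$ with $\mathsf q=q_1\cdots q_r$, and the minimal punctures are the $z_i$. We work on the cover $\mathbb C^*$.

*Annulus $i$* is $|z_i|<|z|<|z_{i-1}|$. *Pants $j$* is $|z_{j+1}|<|z|<|z_{j-1}|$ with $z_j$ removed. For the linear quiver, read $z_{-1}=\infty$ and $z_{r+1}=0$ in these two definitions.

Fix the logarithms $\log q_i$, and put $w=\log z$, $w_0=0$ and $w_i=w_{i-1}+\log q_i$. The *seam* is the polygonal path through the points $w_j+\pi\mathrm i$.

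Node $i$ carries parameters $a_{i\alpha}$, with $a_{i+r,\alpha}=a_{i\alpha}+\mathsf m$ in the circular case. Set

$$A_i(x)=\prod_\alpha(x-a_{i\alpha}),\qquad\sigma_i=\sum_\alpha a_{i\alpha},\qquad\nu_j=\sigma_j-\sigma_{j+1}.\tag{2.1}$$

The *masses* are the $\sigma_i$, together with $a_{0\alpha},a_{r+1,\alpha}$ in the linear case and $\mathsf m$ in the circular case. The remaining $r(K-1)$ parameters are the *Coulomb parameters*. We assume throughout that

$$a_{i\alpha}-a_{i\beta}\notin\mathbb Z\ \ (\alpha\ne\beta),\qquad a_{j\alpha}-a_{j+1,\beta}\notin\mathbb Z,\qquad\nu_j\notin\mathbb Z.\tag{2.2}$$

### 2.2 The superpotential

Let $\gamma(x)=\Gamma(x)/\Gamma(1-x)$ and $\Upsilon(x)=\int_{1/2}^x\log\gamma$. In the Toda scheme used in [1], the perturbative terms are

$$\widetilde W_{\rm clas}=\frac12\sum_{i=1}^r\sum_\alpha a_{i\alpha}^2\log q_i,$$

$$\widetilde W_{\text{1-loop}}=\frac12\sum_j\sum_{\alpha,\beta}\Upsilon(a_{j+1,\alpha}-a_{j\beta})-\frac12\sum_{i=1}^r\sum_{\alpha\ne\beta}\Upsilon(a_{i\alpha}-a_{i\beta}).\tag{2.3}$$

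In this subsection $j$ runs over $0,\dots,r$ in the linear case and over $1,\dots,r$ in the circular case.

The instanton sum runs over tuples of partitions $\lambda=(\lambda_{i\alpha})$. These are empty at flavour nodes and $r$-periodic in the circular case. The $k$th box of row $l$ of $\lambda_{i\alpha}$ has content $c=a_{i\alpha}+(l-1)\epsilon_1+(k-1)\epsilon_2$. Introduce the formal characters

$$\mathcal N_i=\sum_\alpha e^{a_{i\alpha}},\qquad\mathcal K_i=\sum_{\text{boxes at node }i}e^{c},\qquad\mathcal P=(1-e^{\epsilon_1})(1-e^{\epsilon_2}),$$

$$\mathcal T_{ik}=\mathcal N_i\mathcal K_k^*+e^{\epsilon_1+\epsilon_2}\mathcal K_i\mathcal N_k^*-\mathcal P\,\mathcal K_i\mathcal K_k^*,$$

where $*$ negates all exponents. With $\mathsf e[\sum n_xe^x]=\prod x^{n_x}$, the Nekrasov sum [3, 9] is

$$Z_{\rm inst}=\sum_\lambda\mu_\lambda\prod_{i=1}^rq_i^{|\lambda_i|},\qquad\mu_\lambda=\frac{\prod_j\mathsf e[\mathcal T_{j,j+1}]}{\prod_{i=1}^r\mathsf e[\mathcal T_{ii}]}.\tag{2.4}$$

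Here $|\lambda_i|$ is the number of boxes at node $i$. We put $\widetilde W_{\rm inst}=-\lim_{\eta\to0}\eta\log Z_{\rm inst}$.

## 3 Higher length-twist coordinates

### 3.1 Framing

At a minimal puncture, the monodromy of a flat $SL(K)$ connection is a scalar times a complex reflection. We remove the scalars by tensoring with a rank one local system on the punctured $z$-plane.

Let $V$ be the space of flat sections along the seam, and let $M_i\in GL(V)$ be the counterclockwise monodromy around annulus $i$. The reflection condition says that

$$R_j=M_j-M_{j+1}=u_j\otimes v_j,\qquad u_j\in V,\quad v_j\in V^*.$$

In the circular case there is also a monodromy $S$ along the seam, defined up to a scalar, with $M_{i+r}=e^{2\pi\mathrm i\mathsf m}SM_iS^{-1}$. These data determine the $SL(K)$ connection up to finitely many choices of roots of unity.

A *framing* labels the eigenvalues of $M_i$ as $L_{i\alpha}=e^{2\pi\mathrm ia_{i\alpha}}$. We call the $a_{i\alpha}$ the *lengths* and write $\Pi_{i\alpha}$ for the eigenprojectors. Let $\mathcal M$ be the moduli space of framed connections with fixed masses that satisfy (2.2).

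The next lemma is Levelt's rigidity theorem [26] in the form we need.

**Lemma 3.1.** *We have*

$$\operatorname{Tr}(R_i\Pi_{i\alpha})=\frac{\prod_\beta(L_{i\alpha}-L_{i+1,\beta})}{\prod_{\beta\ne\alpha}(L_{i\alpha}-L_{i\beta})},\qquad\operatorname{Tr}(R_{i-1}\Pi_{i\alpha})=-\frac{\prod_\beta(L_{i\alpha}-L_{i-1,\beta})}{\prod_{\beta\ne\alpha}(L_{i\alpha}-L_{i\beta})}.\tag{3.1}$$

*Both $(\Pi_{j\alpha}u_j)_\alpha$ and $(\Pi_{j+1,\alpha}u_j)_\alpha$ are bases of $V$. The matrices of $M_j$ and $M_{j+1}$ in these bases, and the change of basis $C_j$ between them, depend only on $a$.*

*Proof.* Take residues in

$$\frac{\det(x-M_{i+1})}{\det(x-M_i)}=1+v_i\big((x-M_i)^{-1}u_i\big)$$

and in the analogous identity for $M_{i-1}$. This gives (3.1). The traces are nonzero by (2.2), so both families are bases. In the first basis $M_j$ is diagonal, $u_j=(1,\dots,1)$, and $v_j$ has components $\operatorname{Tr}(R_j\Pi_{j\alpha})$. This determines $M_{j+1}$ and the second basis. ∎

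### 3.2 Twist coordinates

As in [9], we use the reflections to normalize eigenvectors. For $1\le i\le r$, define $T^\pm_{i\alpha}$ by comparing the two sides of annulus $i$:

$$\Pi_{i\alpha}u_{i-1}=T^+_{i\alpha}\,\Pi_{i\alpha}u_i,\qquad v_i\Pi_{i\alpha}=T^-_{i\alpha}\,v_{i-1}\Pi_{i\alpha}.\tag{3.2}$$

As in [1], we then take an average:

$$T_{i\alpha}=e^{\tau_{i\alpha}}=\sqrt{T^+_{i\alpha}T^-_{i\alpha}}.$$

The differences $\tau_{i\alpha}-\tau_{i\beta}$ are independent of the normalizations of $u_j$ and $v_j$. By (3.1),

$$\frac{T^+_{i\alpha}}{T^-_{i\alpha}}=\frac{\operatorname{Tr}(R_{i-1}\Pi_{i\alpha})}{\operatorname{Tr}(R_i\Pi_{i\alpha})}\doteq\prod_\beta\frac{\sin\pi(a_{i\alpha}-a_{i-1,\beta})}{\sin\pi(a_{i+1,\beta}-a_{i\alpha})}.\tag{3.3}$$

In particular this ratio depends only on $a$.

**Proposition 3.2.** *The functions $a_{i\alpha}$ and $\tau_{i\alpha}-\tau_{iK}$, for $1\le i\le r$ and $\alpha<K$, are local coordinates on $\mathcal M$. The Goldman form $\Omega$ is a constant multiple of $\sum_{i,\alpha}da_{i\alpha}\wedge d\tau_{i\alpha}$.*

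*Proof.* By Lemma 3.1 the lengths fix the connection on each pair of pants. The gluing along annulus $i$ is given by arbitrary nonzero numbers $T^+_{i\alpha}$, modulo a common factor. This proves the first claim.

Goldman's theorem [24] states that the Hamiltonian flow of an invariant function of the holonomy around a simple closed curve is the twist flow generated by the gradient of that function. For $a_{i\alpha}$, this flow reglues annulus $i$ by a one-parameter group generated by $\Pi_{i\alpha}$. It therefore translates $\tau_{i\alpha}$ at constant speed and fixes the other coordinates. Hence

$$\Omega=\mathrm{const}\sum da_{i\alpha}\wedge d\tau_{i\alpha}+\Omega',$$

where $\Omega'$ is closed and is annihilated by the twist vector fields. So $\Omega'$ is pulled back from the space of lengths.

To show $\Omega'=0$ we adapt Wolpert's reflection argument [25]. Reflect the topological surface in the seam, and then pass to the dual local system. The reflection reverses $\Omega$ and duality preserves it. The composite sends $M_i$ to its transpose, so it preserves $\mathcal M$ and exchanges $u_j$ with $v_j$. It fixes $a$ and sends $T^\pm$ to $1/T^\mp$, hence $\tau$ to $-\tau$. Thus $\Omega'=-\Omega'$. ∎

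**Example.** On the four-punctured sphere, $M_2=M_1-R_1$ and $M_0^{-1}=M_1^{-1}-e^{-2\pi\mathrm i\nu_0}M_1^{-1}R_0M_1^{-1}$. The loop around $0$ and $\infty$ therefore has trace

$$\operatorname{Tr}(M_2M_0^{-1})=N_\circ(a)+e^{-2\pi\mathrm i\nu_0}\sum_{\alpha\ne\beta}\frac{n_\alpha n_\beta}{L_{1\alpha}L_{1\beta}}\,\frac{T_{1\alpha}}{T_{1\beta}},$$

where $n_\alpha^2=\operatorname{Tr}(R_0\Pi_{1\alpha})\operatorname{Tr}(R_1\Pi_{1\alpha})$ and $N_\circ$ is independent of the twists. The coefficients are symmetric in $\alpha,\beta$. This is the form found in [1, §7] for $K=2,3$, with $T_{1\alpha}/T_{1K}$ in the role of the averaged spectral twists.

## 4 Opers with minimal punctures

### 4.1 The space of opers

We consider operators

$$\mathbf D=\theta^K+c_1(z)\theta^{K-1}+\dots+c_K(z)\tag{4.1}$$

whose coefficients are holomorphic on $\mathbb C^*$ apart from simple poles at the $z_j$. This is the minimal puncture condition of [1, §8.2], written for all $K$. We impose one further condition.

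- In the linear case, the $c_k$ are regular at $0$ and $\infty$, with $\mathbf D|_{z=\infty}=A_0(\theta)$ and $\mathbf D|_{z=0}=A_{r+1}(\theta)$.
- In the circular case, $\mathbf D$ is invariant under $(z,\theta)\mapsto(z/\mathsf q,\theta-\mathsf m)$.

Conjugating $\mathbf D$ by the $K$th root of its Wronskian removes $c_1$ and gives an $SL(K)$ oper on $C$, written in the coordinate $w$.

To parametrize these operators, put

$$\Theta_i=\prod_{j<i}\Big(1-\frac z{z_j}\Big)\prod_{j\ge i}\Big(1-\frac{z_j}z\Big),\qquad D_i=\Theta_i\mathbf D.$$

The coefficients of $D_i$ are holomorphic on $\mathbb C^*$. Let $P_i(\theta)$ be its $z^0$ term. Since $D_{i+1}=-(z/z_i)D_i$, we have

$$D_i=P_i(\theta)+\sum_{k<i}\prod_{j=k}^{i-1}\Big(-\frac z{z_j}\Big)P_k(\theta)+\sum_{k>i}\prod_{j=i}^{k-1}\Big(-\frac{z_j}z\Big)P_k(\theta).\tag{4.2}$$

The leading coefficient of $P_i$ is the $z^0$ term of $\Theta_i$. In the linear case $P_0=A_0$ and $P_{r+1}=A_{r+1}$. In the circular case $P_{i+r}(x)=P_i(x-\mathsf m)$. The $rK$ non-leading coefficients of $P_1,\dots,P_r$ are free, and we denote them by $h$.

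We also write $\mathbf D\psi=0$ as a system $\theta\Psi=\mathcal A\Psi$ for $(\psi,\theta\psi,\dots,\theta^{K-1}\psi)$, with $\mathcal A$ the companion matrix. The accessory parameters of the Theorem are

$$E_i=\frac1{2\pi\mathrm i}\oint_i\tfrac12\operatorname{Tr}\mathcal A^2\,dw=\frac1{2\pi\mathrm i}\oint_i\big(\tfrac12c_1^2-c_2\big)\,dw,$$

where $\oint_i$ runs counterclockwise around annulus $i$.

### 4.2 Opers with given lengths

On annulus $i$, for $1\le i\le r$, use the plumbing coordinates

$$s=z/z_{i-1},\qquad t=z_i/z,\qquad st=q_i,\qquad\theta=s\partial_s-t\partial_t.$$

Let $q'$ denote the other couplings. We have $z/z_j=s\,q_{j+1}\cdots q_{i-1}$ for $j<i$, and $z_j/z=t\,q_{i+1}\cdots q_j$ for $j\ge i$. By (4.2), $\mathcal A$ is holomorphic in $(s,t,q',h)$ near $s=t=q'=0$. In particular $E_i$ is holomorphic in $(q,h)$ near $q=0$.

**Lemma 4.1.** *Let $\mathcal A(s,t,p)$ be a holomorphic matrix near the origin, where $p$ denotes parameters. Suppose the eigenvalues $a^0_\alpha$ of $\mathcal A(0)$ are distinct modulo $\mathbb Z$. Then there are an invertible holomorphic matrix $G(s,t,p)$ and a diagonal holomorphic matrix $\Lambda(st,p)$ with $\theta G=\mathcal AG-G\Lambda$.*

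*Proof.* After a constant conjugation, $\mathcal A=\Lambda_0+\mathcal A_1$ with $\Lambda_0$ diagonal and $\mathcal A_1(0)=0$. For $G=1+X$ and $\Lambda=\Lambda_0+\Lambda_1$, the equation reads

$$\theta X-[\Lambda_0,X]+\Lambda_1=\mathcal A_1+\mathcal A_1X-X\Lambda_1.$$

Require the diagonal of $X$ to contain no monomials with equal powers of $s$ and $t$. Give power series the $\ell^1$ norm in which a monomial of degree $d$ has weight $\varrho^d$.

The operator $\theta-[\Lambda_0,\cdot\,]$ multiplies $s^kt^l$ in entry $(\alpha,\beta)$ by $k-l-a^0_\alpha+a^0_\beta$. This is bounded away from zero on the allowed monomials. So the left side, as a linear map of $(X,\Lambda_1)$, has an inverse bounded independently of $\varrho$. Since $\|\mathcal A_1\|\to0$ as $\varrho\to0$, the contraction principle gives a solution with $\|X\|<1$. ∎

**Proposition 4.2.** *Near $(a^0,0)$ there is a unique holomorphic function $h(a,q)$ such that $P_i=A_i$ at $q=0$ and the resulting oper $\mathbf D(a,q)$ has lengths $a_{i\alpha}$. On annulus $i$ this oper has solutions*

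$$\psi_{i\alpha}=z^{a_{i\alpha}}f_{i\alpha}(s,t,q',a),\qquad f_{i\alpha}|_{s=t=0}=1,$$

*with $f_{i\alpha}$ holomorphic near $s=t=q'=0$.*

*Proof.* Apply Lemma 4.1 with parameters $(q',h)$, centred at $q'=0$ and at the value of $h$ for which the $P_i$ have roots $a^0_{i\alpha}$. The fundamental matrix $Gz^\Lambda$ gives solutions $z^{\hat a_{i\alpha}}f_{i\alpha}$, with exponents $\hat a_{i\alpha}(q,h)$ holomorphic.

At $s=t=0$ the columns of $G$ are eigenvectors of a companion matrix. Their first entries are therefore nonzero and can be normalized to $1$.

At $q=0$ the $\hat a_{i\alpha}$ are the roots of the monic polynomial $P_i$, and these are simple. Hence $\partial\hat a/\partial h$ is invertible, and the implicit function theorem solves $\hat a(q,h)=a$ uniquely. ∎

At $q=0$ with $z/z_j$ fixed, $D_j$ becomes the generalized hypergeometric operator

$$A_j(\theta)-\frac{z_j}z\,A_{j+1}(\theta).\tag{4.3}$$

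### 4.3 Minimal punctures

The Wronskian of the $\psi_{i\alpha}$ is $z^{\sigma_i}$ times a unit, so $\oint_i\operatorname{Tr}\mathcal A\,dw=2\pi\mathrm i\,\sigma_i$. The same holds at the flavour nodes. Only the last row of $\mathcal A$ is singular. In the coordinate $\zeta=w-w_j$ we therefore have

$$\mathcal A=\frac\rho\zeta+O(1),\qquad\rho=\mathbf e\otimes\phi,\qquad\phi(\mathbf e)=\nu_j,\tag{4.4}$$

where $\mathbf e$ is the last basis vector and $\phi$ is a covector.

Since $\nu_j\notin\mathbb Z$, there is a fundamental matrix $G(\zeta)\zeta^\rho$, with $G$ holomorphic in $\zeta$ and in the parameters and $G(0)=1$. So $\mathbf D$ has $K-1$ holomorphic solutions at $z_j$, and one singular solution $\zeta^{K-1+\nu_j}(1+O(\zeta))$.

The operators $M_j$ and $M_{j+1}$ continue a solution from $w_j+\pi\mathrm i$ to $w_j+3\pi\mathrm i$, passing on opposite sides of $w_j+2\pi\mathrm i$. We may thus take $v_j(\psi)$ to be the coefficient of the singular solution in $\psi$ at $w_j+2\pi\mathrm i$.

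## 5 Monodromy of opers

### 5.1 Leading order in $q$

**Proposition 5.1.** *For $\mathbf D(a,q)$, and modulo $\pi\mathrm i$, the function*

$$\tau_{i\alpha}-\tau_{i\beta}-(\partial_{i\alpha}-\partial_{i\beta})\big(\widetilde W_{\rm clas}+\widetilde W_{\text{1-loop}}\big)$$

*extends holomorphically to $q=0$ and vanishes there.*

*Proof.* Consider two normalizations of $\psi_{i\alpha}$:

$$s^{a_{i\alpha}}f_{i\alpha}(s,q_i/s),\qquad t^{-a_{i\alpha}}f_{i\alpha}(q_i/t,t).$$

Let $\kappa_\alpha$ be the coefficient of the singular solution in the first at $s=1$. Let $\kappa'_\alpha$ be that coefficient in the second at $t=1$. Moving from $w_j$ to $w_j+2\pi\mathrm i$ multiplies both by $L_{i\alpha}$, so (3.2) gives

$$T^-_{i\alpha}\doteq q_i^{a_{i\alpha}}\,\kappa'_\alpha/\kappa_\alpha.$$

On a small fixed circle $|s|=\varrho$, the first solution is holomorphic in $(a,q)$ up to and including $q=0$. So are the coefficients of $D_i$ on $\varrho\le|s|\le2$, where for small $q$ the only singularity is $s=1$. Hence $\kappa_\alpha$ is holomorphic at $q=0$, and likewise $\kappa'_\alpha$.

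At $q=0$, equation (4.3) gives

$$f_{i\alpha}(s,0)=\sum_{n\ge0}s^n\prod_\beta\frac{(a_{i\alpha}-a_{i-1,\beta})_n}{(1+a_{i\alpha}-a_{i\beta})_n},\qquad f_{i\alpha}(0,t)=\sum_{n\ge0}t^n\prod_\beta\frac{(a_{i+1,\beta}-a_{i\alpha})_n}{(1-a_{i\alpha}+a_{i\beta})_n}.$$

We read off the singular coefficients by Darboux's method, as is done for Heun's equation in [28]: a singular part $(1-s)^p$ contributes $n^{-p-1}/\Gamma(-p)$ asymptotically to the $n$th Taylor coefficient. Stirling's formula gives

$$\kappa_\alpha\doteq\prod_\beta\frac{\Gamma(1+a_{i\alpha}-a_{i\beta})}{\Gamma(a_{i\alpha}-a_{i-1,\beta})},\qquad\kappa'_\alpha\doteq\prod_\beta\frac{\Gamma(1-a_{i\alpha}+a_{i\beta})}{\Gamma(a_{i+1,\beta}-a_{i\alpha})}.$$

Both are nonzero by (2.2). Now use $T^2=(T^-)^2\cdot T^+/T^-$, equation (3.3), and the identities

$$\Gamma(x)^2\sin\pi x=\pi\gamma(x),\qquad\frac{\Gamma(1-x)^2}{\Gamma(1+x)^2}=-\frac{\gamma(-x)}{\gamma(x)}.$$

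The result is

$$q_i^{-2a_{i\alpha}}T_{i\alpha}^2\Big|_{q=0}\doteq\prod_\beta\frac{\gamma(a_{i\alpha}-a_{i-1,\beta})}{\gamma(a_{i+1,\beta}-a_{i\alpha})}\prod_{\beta\ne\alpha}\frac{\gamma(a_{i\beta}-a_{i\alpha})}{\gamma(a_{i\alpha}-a_{i\beta})}.$$

By (2.3), the right side is $\exp(2\,\partial_{i\alpha}\widetilde W_{\text{1-loop}})$. ∎

### 5.2 Dependence on $q$

**Proposition 5.2.** *For $\mathbf D(a,q)$ and $1\le k\le r$,*

$$q_k\partial_{q_k}(\tau_{i\alpha}-\tau_{i\beta})=(\partial_{i\alpha}-\partial_{i\beta})E_k.$$

*Proof.* Let $\delta$ be a variation of the Coulomb parameters at fixed $q$ and masses. On pants $j$, for $0\le j\le r$, use the coordinate $\zeta=w-w_j$. Let a dot denote $q_k\partial_{q_k}$ at fixed $a$ and $\zeta$.

Choose $u_j$ locally holomorphic in the parameters, and let $\Psi_j$ be the fundamental matrix of the basis $(\Pi_{j\alpha}u_j)_\alpha$. By Lemma 3.1 its monodromy on pants $j$ is independent of $q$. Therefore

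$$\mathcal B_j=\dot\Psi_j\Psi_j^{-1},\qquad\omega_j=\operatorname{Tr}(\mathcal B_j\,\delta\mathcal A)\,dw$$

are single-valued on pants $j$.

*Step 1: the annuli.* Write $T_i^+=\operatorname{diag}(T^+_{i\alpha})$. On annulus $i$, definition (3.2) reads

$$\Psi_{i-1}(\zeta)\,C_{i-1}=\Psi_i(\zeta-\log q_i)\,T_i^+.$$

Since $\dot C_{i-1}=0$, differentiating gives

$$\mathcal B_{i-1}-\mathcal B_i=\Psi_i\,\dot T_i^+(T_i^+)^{-1}\,\Psi_i^{-1}-\delta_{ik}\,\mathcal A.$$

We have $\Psi_i^{-1}\delta\mathcal A\,\Psi_i=\theta(\Psi_i^{-1}\delta\Psi_i)$, and $\Psi_i$ has monodromy $\operatorname{diag}(L_{i\alpha})$ around annulus $i$. So the $\alpha$th diagonal entry of $\Psi_i^{-1}\delta\mathcal A\,\Psi_i$ integrates to $2\pi\mathrm i\,\delta a_{i\alpha}$. By (3.3), $\dot T^+_{i\alpha}/T^+_{i\alpha}=\dot\tau_{i\alpha}$. Hence

$$\frac1{2\pi\mathrm i}\oint_i(\omega_{i-1}-\omega_i)=\sum_\alpha\dot\tau_{i\alpha}\,\delta a_{i\alpha}-\delta_{ik}\,\delta E_k.\tag{5.1}$$

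*Step 2: the minimal punctures.* We claim that $\omega_j$ has no residue at $z_j$.

Near $\zeta=0$, the matrix $\Psi_j$ is $G(\zeta)\zeta^\rho$ times a matrix independent of $\zeta$. Also $\zeta^{\pm\rho}=1+(\zeta^{\pm\nu_j}-1)\rho/\nu_j$ and $\dot\nu_j=0$. Thus

$$\mathcal B_j=b_0+\zeta^{\nu_j}b_++\zeta^{-\nu_j}b_-$$

with $b_0,b_\pm$ holomorphic. Since $\mathcal B_j$ is single-valued and $\nu_j\notin\mathbb Z$, it equals $b_0$.

Taking the residue of $\dot{\mathcal A}=\theta\mathcal B_j+[\mathcal B_j,\mathcal A]$ gives $\dot\rho=[\mathcal B_j(0),\rho]$. Apply this to $\mathbf e$. Since $\dot\rho\,\mathbf e=\dot\nu_j\mathbf e=0$, we get

$$\nu_j\,\mathcal B_j(0)\mathbf e=\rho\,\mathcal B_j(0)\mathbf e\in\mathbb C\mathbf e.$$

The residue of $\omega_j$ is $\delta\phi(\mathcal B_j(0)\mathbf e)$. It is therefore a multiple of $\delta\phi(\mathbf e)=\delta\nu_j=0$.

Consequently $\omega_j$ has the same period on annuli $j$ and $j+1$. Call this period $2\pi\mathrm iJ_j$.

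*Step 3: the ends.* We claim that $J_0=J_r$.

In the linear case the exponents at $\infty$ are fixed and distinct modulo $\mathbb Z$, so $\mathcal B_0$ is holomorphic there. Also $\delta\mathcal A$ vanishes at $\infty$. Hence $J_0=0$, and likewise $J_r=0$.

In the circular case, normalize $S$ by $(S\psi)(w_r+\zeta)=e^{\mathsf m\zeta}\psi(\zeta)$, and choose $u_r=Su_0$. Then $\Psi_r(\zeta)=e^{\mathsf m\zeta}H\Psi_0(\zeta)$, where the triangular matrix $H$ depends only on $\mathsf m$. Passing from pants $0$ to pants $r$ conjugates both $\mathcal B$ and $\delta\mathcal A$ by $H$. So $\omega_r=\omega_0$.

Summing (5.1) over $i=1,\dots,r$ now gives $\sum_{i,\alpha}\dot\tau_{i\alpha}\,\delta a_{i\alpha}=\delta E_k$. Take $\delta=\partial_{i\alpha}-\partial_{i\beta}$. ∎

## 6 Opers from the instanton sum

In this section $a$ is fixed, and series in $q$ are formal until §6.4.

### 6.1 The Nekrasov–Shatashvili limit

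Put $\mathcal S_i=\mathcal N_i-\mathcal P\mathcal K_i$ and $Y_i(x)=\mathsf e[e^x\mathcal S_i^*]$. Let $\lambda_{i\alpha l}$ be the length of row $l$, and set

$$\xi_{i\alpha l}=\eta\,\lambda_{i\alpha l},\qquad x_{i\alpha l}=a_{i\alpha}+l-1+\xi_{i\alpha l}.$$

If all partitions have at most $N$ rows, summing along the rows gives

$$Y_i(x)=\prod_\alpha\frac{\prod_{l=1}^{N+1}(x-x_{i\alpha l})}{\prod_{l=1}^N(x-1-x_{i\alpha l})}=A_i(x)\frac{Q_i(x)}{Q_i(x-1)},\tag{6.1}$$

where

$$Q_i(x)=\prod_{\alpha,l}\Big(1-\frac{\xi_{i\alpha l}}{x-a_{i\alpha}-l+1}\Big).$$

Let $\lambda'$ be obtained from $\lambda$ by adding a box of content $c$ at node $i$. Primes denote evaluation on $\lambda'$. Then

$$\frac{\mu_{\lambda'}}{\mu_\lambda}=-\lim_{x\to c}\frac{Y_{i-1}(x)}{Y_i(x)}\,\frac{Y'_{i+1}(x+1+\eta)}{Y'_i(x+1+\eta)}.\tag{6.2}$$

Indeed, the characters in the numerator and denominator of (2.4) change respectively by

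$$e^{-c}\mathcal S_{i-1}+e^{c+\epsilon_1+\epsilon_2}(\mathcal S'_{i+1})^*,\qquad e^{-c}\mathcal S_i+e^{c+\epsilon_1+\epsilon_2}(\mathcal S'_i)^*.$$

This includes the circular quiver with $r=1$, where $\mathcal T_{12}=e^{-\mathsf m}\mathcal T_{11}$. In the second character two zero weights cancel. Replacing the displayed $c$ by $x$ turns them into $e^{c-x}-e^{x-c}$, which accounts for the sign in (6.2).

To compute through order $N$ in $q$, it suffices to keep partitions with at most $N$ rows. Label these by the numbers $n_b\ge0$ of columns of each height. Here $b=(i,\alpha,l)$ with $1\le l\le N$, and $n_b=\lambda_{i\alpha l}-\lambda_{i\alpha,l+1}$. The variables $p_b=\eta n_b$ are linear coordinates equivalent to the $\xi_{i\alpha l}$.

Let $\mathcal O$ be the ring of holomorphic germs in $(p,\eta)$ at the origin, and let $e_b$ be the $b$th unit vector.

**Lemma 6.1.** *There are rational functions $\Phi_b\in\mathcal O$, independent of $n$, such that*

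$$\eta\,(n_b+1)\,\mu_{n+e_b}=\Phi_b(\eta n,\eta)\,\mu_n.$$

*Proof.* Suppress the indices $i,\alpha$. Adding a box to row $l$ means $c=x_l$. Inserting (6.1) into (6.2) gives

$$\frac{\mu_{\lambda'}}{\mu_\lambda}=\frac{\xi_{l-1}-\xi_l}{\xi_l-\xi_{l+1}+\eta}\;\varphi_l(\xi,\eta),$$

where the numerator is absent for $l=1$. The function $\varphi_l$ is a ratio of linear factors. Their values at the origin are nonzero integers, or integer shifts of the differences in (2.2). Hence $\varphi_l\in\mathcal O$.

To add a column of height $l$, add boxes to rows $1,\dots,l$ in turn. At each step after the first, the numerator cancels the preceding denominator. Only the last denominator survives, and it equals $\eta(n_b+1)$. ∎

Introduce formal variables $y_b$, and for $f\in\mathcal O$ define

$$\langle f\rangle=\frac{\sum_n\mu_n\,f(\eta n,\eta)\,y^n}{\sum_n\mu_n\,y^n}.$$

**Proposition 6.2.** *Every coefficient of $\langle f\rangle$ is regular at $\eta=0$. The series $p_b^*=\langle p_b\rangle|_{\eta=0}$ have no constant term, and $\langle f\rangle|_{\eta=0}=f(p^*,0)$.*

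*Proof.* Write $f=f(0,\eta)+\sum_bp_bf_b$ with $f_b\in\mathcal O$. Shifting $n\mapsto n+e_b$ and using Lemma 6.1 gives

$$\langle f\rangle=f(0,\eta)+\sum_by_b\,\big\langle\Phi_b(p,\eta)\,f_b(p+\eta e_b,\eta)\big\rangle.$$

Induction on the degree in $y$, for all $f$ at once, proves regularity. The same formula shows that $p^*_b$ has no constant term.

Next, differentiating the definition gives

$$\langle p_bf\rangle=\langle p_b\rangle\langle f\rangle+\eta\,y_b\partial_{y_b}\langle f\rangle.$$

The last term vanishes at $\eta=0$, by regularity. So at $\eta=0$ we have $\langle f\rangle=f(0,0)+\sum_bp_b^*\langle f_b\rangle$. The map $f\mapsto f(p^*,0)$ obeys the same recursion, and a second induction shows that the two agree. ∎

Now set $y_{i\alpha l}=q_i^l$ and let $N\to\infty$ order by order. We obtain series

$$\xi^*_{i\alpha l}=\lim_{\eta\to0}\langle\xi_{i\alpha l}\rangle\in q_i^l\,\mathbb C[[q]].$$

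Since $\eta\,q_i\partial_{q_i}\log Z_{\rm inst}=\sum_{\alpha,l}\langle\xi_{i\alpha l}\rangle$, the limit $\widetilde W_{\rm inst}$ exists as a formal series, and

$$q_i\partial_{q_i}\widetilde W_{\rm inst}=-\sum_{\alpha,l}\xi^*_{i\alpha l}.$$

Let $\mathbf Y_i,\mathbf Q_i\in\mathbb C(x)[[q]]$ be $Y_i,Q_i$ evaluated at $\xi^*$. The coefficients of $\mathbf Y_i^{\pm1}$ have poles only in the cosets $a_{i\alpha}+\mathbb Z$. At flavour nodes $\mathbf Y_i=A_i$. Expanding (6.1) at large $x$ gives, for $1\le i\le r$,

$$\log\frac{\mathbf Y_i(x)}{x^K}=-\frac{\sigma_i}x-\frac{q_i\partial_{q_i}\widetilde W^{\rm eff}}{x^2}+O(x^{-3}).\tag{6.3}$$

### 6.2 The ordered product

**Lemma 6.3.** *At each gauge node $i$, the coefficients of*

$$\chi_i(x)=\mathbf Y_i(x)+q_i\frac{\mathbf Y_{i-1}(x-1)\,\mathbf Y_{i+1}(x)}{\mathbf Y_i(x-1)}$$

*have no poles in the cosets $a_{i\alpha}+\mathbb Z$.*

*Proof.* Fix $x_0\in a_{i\alpha}+\mathbb Z$, a small circle around it, and an integer $k\ge0$. Consider

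$$f=\oint(x-x_0)^k\left[\frac{Y_i(x+1+\eta)}{Y_{i+1}(x+1+\eta)}+q_i\frac{Y_{i-1}(x)}{Y_i(x)}\right]dx.$$

Work at a fixed order in $q$, with $\eta\neq0$ small. By (6.1) and (2.2), the poles of the first term inside the circle are simple and lie at contents of removable boxes. Those of the second term are simple and lie at contents of addable boxes.

By (6.2), the weighted residue of the first term on $\lambda'$ cancels that of the second term on $\lambda$. Hence $\langle f\rangle=0$.

Both integrals define elements of $\mathcal O$, so Proposition 6.2 applies. It shows that $\chi_i(x+1)/\mathbf Y_{i+1}(x+1)$ has no pole at $x_0$. Since $\mathbf Y_{i+1}$ is regular on this coset, the lemma follows. ∎

Let $\mathfrak A_i$ be the algebra of formal power series in $s,t,q'$ with coefficients in $\mathbb C(\theta)$, written on the right. The relations are $f(\theta)s=sf(\theta+1)$ and $f(\theta)t=tf(\theta-1)$. Following [19, 21], define

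$$\widehat D_i=\mathcal U_i\,\mathbf Y_i(\theta)\,\mathcal V_i,\tag{6.4}$$

where

$$\mathcal U_i=\prod_{j<i}\Big(1-\frac z{z_j}\,\frac{\mathbf Y_j(\theta+j+1-i)}{\mathbf Y_{j+1}(\theta+j+1-i)}\Big),\qquad\mathcal V_i=\prod_{j\ge i}\Big(1-\frac{z_j}z\,\frac{\mathbf Y_{j+1}(\theta)}{\mathbf Y_j(\theta-1)}\Big).$$

In the circular case only finitely many factors contribute to each degree of $\mathfrak A_i$. In the linear case the products are finite, and we use the same formula at the flavour nodes.

**Proposition 6.4.** *There is a formal series $h^*(q)$, with $h^*(0)=h(a,0)$, such that $\widehat D_i$ is the operator (4.2) at $h=h^*(q)$ for every $i$.*

*Proof.* Put $F_j=\mathbf Y_j(\theta)-(z_j/z)\mathbf Y_{j+1}(\theta)$. Truncate the products in (6.4) to $j_0\le j\le j_1$. Commuting powers of $z$ to the left shows that the truncation equals

$$\prod_{j_0\le j<i}\Big(-\frac z{z_j}\Big)\cdot F_{j_0}\mathbf Y_{j_0+1}^{-1}F_{j_0+1}\cdots\mathbf Y_{j_1}^{-1}F_{j_1}.\tag{6.5}$$

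It follows that $\widehat D_{i+1}=-(z/z_i)\widehat D_i$.

We next show that the coefficients have no poles in $\theta$. Fix a coset $x_0+\mathbb Z$. The operators whose coefficients are regular on this coset form a ring. Call a node $k$ *marked* if some $a_{k\alpha}$ lies in the coset. By (2.2), adjacent nodes are never both marked.

For a marked interior node $k$, the function $\mathbf Y_k$ enters (6.5) only through the block

$$F_{k-1}\mathbf Y_k^{-1}F_k=\mathbf Y_{k-1}(\theta)-\frac{z_{k-1}}z\,\chi_k(\theta)+\frac{z_{k-1}z_k}{z^2}\,\mathbf Y_{k+1}(\theta).$$

This block is regular by Lemma 6.3, and the blocks of different marked nodes do not overlap.

In the linear case the end nodes contribute polynomials. In the circular case we choose arbitrarily distant cutoffs with $j_0$ and $j_1+1$ unmarked. All remaining factors are then regular. As the coset was arbitrary, the coefficients of $\widehat D_i$ are polynomials in $\theta$.

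Letting $\theta\to\infty$ in (6.4) shows that $\widehat D_i$ has order $K$ and leading coefficient $\Theta_i$. Its $z^0$ term is $A_i$ at $q=0$, and is exactly $A_i$ at a flavour node. In the circular case, $\mathbf Y_{j+r}(x)=\mathbf Y_j(x-\mathsf m)$ gives the required periodicity. These are the conditions of §4.1. ∎

### 6.3 Lengths

**Proposition 6.5.** *The series $h^*(q)$ is the Taylor series of $h(a,q)$. In particular it converges.*

*Proof.* Let $\hat a_\alpha=\hat a_{i\alpha}(q,h^*(q))$ be the exponents from the proof of Proposition 4.2. They are formal series with constant terms $a_{i\alpha}$. The implicit function theorem has a unique formal solution, so it suffices to show $\hat a_\alpha=a_{i\alpha}$ at every gauge node. We do this by comparing two factorizations of $\widehat D_i$, using an algebraic substitute for Hill's determinant.

For $X\in\mathfrak A_i$, let $X^{(0)}\in\mathbb C(\theta)[[q]]$ be its $z^0$ part, and put

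$$\operatorname{tr}_\alpha X=\sum_{x\in a_{i\alpha}+\mathbb Z}\operatorname*{Res}_{\theta=x}X^{(0)}.$$

The sum is finite at each order. The two products of $z^df(\theta)$ and $z^{-d}g(\theta)$ are $f(\theta-d)g(\theta)$ and $g(\theta+d)f(\theta)$, which differ by an integer shift. Hence $\operatorname{tr}_\alpha$ is a trace.

Let $\mathsf d$ be the derivation that multiplies a monomial by its total degree in $s,t,q'$. On invertible elements, define

$$\mathcal L_\alpha(X)=\operatorname{tr}_\alpha(X^{-1}\mathsf dX).$$

The trace property gives $\mathcal L_\alpha(XX')=\mathcal L_\alpha(X)+\mathcal L_\alpha(X')$.

*First factorization.* In (6.4), $\mathcal U_i-1$ contains only positive powers of $z$, and $\mathcal V_i-1$ only negative powers. So $\mathcal L_\alpha$ vanishes on $\mathcal U_i$ and $\mathcal V_i$. By (6.1),

$$\mathbf Y_i^{-1}\mathsf d\mathbf Y_i=\mathsf d\log\mathbf Q_i(\theta)-\mathsf d\log\mathbf Q_i(\theta-1),$$

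which has zero trace. Hence $\mathcal L_\alpha(\widehat D_i)=0$.

*Second factorization.* Let $\mathrm{Wr}_\beta$ be the Wronskian, with respect to $\theta$, of the first $\beta$ solutions $z^{\hat a_\alpha}f_{i\alpha}$, and let $\mathrm{Wr}_0=1$. It equals $z^{\hat a_1+\dots+\hat a_\beta}$ times a power series whose constant term is a nonzero Vandermonde determinant. So

$$g_\beta=z^{-\hat a_\beta}\,\mathrm{Wr}_\beta/\mathrm{Wr}_{\beta-1}$$

is an invertible power series in $s,t,q'$. The classical factorization of a differential operator by Wronskians gives

$$\widehat D_i=\Theta_i\,\nabla_K\cdots\nabla_1,\qquad\nabla_\beta=g_\beta\,(\theta-\hat a_\beta)\,g_\beta^{-1}.$$

Now $\mathcal L_\alpha$ vanishes on elements independent of $\theta$. Expanding $(\theta-\hat a_\beta)^{-1}$ around $\hat a_\beta=a_{i\beta}$ and using (2.2), we find $\mathcal L_\alpha(\theta-\hat a_\beta)=-\delta_{\alpha\beta}\,\mathsf d\hat a_\alpha$. Hence $\mathcal L_\alpha(\widehat D_i)=-\mathsf d\hat a_\alpha$.

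Comparing the two results gives $\mathsf d\hat a_\alpha=0$, so $\hat a_\alpha$ equals its constant term. ∎

### 6.4 Accessory parameters

Equation (1.1) is a relation of Matone type [27]. We derive it from the large $\theta$ expansion of (6.4).

**Proposition 6.6.** *Equation (1.1) holds, and $\widetilde W_{\rm inst}$ converges to a holomorphic function near $(a^0,0)$.*

*Proof.* Associate to each operator its symbol, by moving $\theta$ to the right and replacing it with $x$. The symbol of $XX'$ is $\sum_n\frac1{n!}\,\partial_x^nX\,(z\partial_z)^nX'$.

Write $\widehat D_i=\mathcal U_i\widetilde{\mathcal V}_i\mathbf Y_i$, where $\widetilde{\mathcal V}_i=\mathbf Y_i\mathcal V_i\mathbf Y_i^{-1}$. The symbols of $\mathcal U_i$ and $\widetilde{\mathcal V}_i$ have order zero in $x$. So, as symbols,

$$\log\widehat D_i=\log\mathcal U_i+\log\widetilde{\mathcal V}_i+\log\mathbf Y_i+(\partial_x\log\mathcal U_i)(z\partial_z\log\widetilde{\mathcal V}_i)+O(x^{-3}).\tag{6.6}$$

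Since $\mathbf Y_j/\mathbf Y_{j+1}=1-\nu_j/x+O(x^{-2})$, we have

$$\partial_x\log\mathcal U_i=-\frac1{x^2}\sum_{j<i}\frac{\nu_j\,z/z_j}{1-z/z_j}+O(x^{-3}),\qquad z\partial_z\log\widetilde{\mathcal V}_i=\sum_{k\ge i}\frac{z_k/z}{1-z_k/z}+O(x^{-1}).$$

Take the coefficient of $z^0x^{-2}$ in (6.6). On the left it is the $z^0$ term of $c_2-\frac12c_1^2$, which is $-E_i$ by Proposition 6.5. On the right:

- The first two terms contribute nothing, as they contain only positive or only negative powers of $z$.
- The third contributes $-q_i\partial_{q_i}\widetilde W^{\rm eff}$, by (6.3).
- The fourth contributes $-\sum_{j<i\le k}\nu_j\sum_{n\ge1}(z_k/z_j)^n$.

This proves (1.1) as an identity of formal series, for each $a$ near $a^0$.

The function $E_i$ is holomorphic in $(a,q)$ near $(a^0,0)$. The sum in (1.1) is holomorphic for $|q_1|,\dots,|q_r|<1$, because $z_k/z_j=q_{j+1}\cdots q_k$. Hence $\sum_iq_i\partial_{q_i}\widetilde W_{\rm inst}$ is the Taylor series in $q$ of a holomorphic function of $(a,q)$. Integrating radially in $q$ gives the same conclusion for $\widetilde W_{\rm inst}$. ∎

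## 7 Generating function of opers

### 7.1 Proof of the Theorem

Part (i) follows from Propositions 6.2 and 6.6. Part (ii) follows from Propositions 4.2 and 6.6.

For part (iii), consider

$$\tau_{i\alpha}-\tau_{i\beta}-(\partial_{i\alpha}-\partial_{i\beta})\widetilde W^{\rm eff}.$$

By Proposition 5.1 and part (i), a branch of this function is holomorphic at $q=0$ and vanishes there. By Proposition 5.2, applying $q_k\partial_{q_k}$ to it gives

$$(\partial_{i\alpha}-\partial_{i\beta})\big(E_k-q_k\partial_{q_k}\widetilde W^{\rm eff}\big).$$

This is zero, because the sum in (1.1) depends only on the masses and couplings. The function therefore vanishes identically, which is (1.2). By Proposition 3.2, equation (1.2) says that $\widetilde W^{\rm eff}$ generates the locus of opers in Darboux coordinates. ∎

### 7.2 Superconformal $SU(K)$ theory with $N_f=2K$

For the linear quiver with $r=1$, the parameters of [1] are given by

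$$a_{1\alpha}=\frac{\ell_\alpha}2,\qquad a_{0\alpha}=\frac{m_{\infty,\alpha}-m_1-1}2,\qquad a_{2\alpha}=\frac{m_{0,\alpha}+m+1}2.$$

For $K=2,3$, equation (2.3) becomes the one-loop term of [1, §10]. Writing $a_{\alpha\beta}=a_{1\alpha}-a_{1\beta}$, equation (6.2) gives

$$\widetilde W_{\rm inst}=q\sum_\alpha\frac{A_0(a_{1\alpha})\,A_2(a_{1\alpha}+1)}{\prod_{\beta\ne\alpha}a_{\alpha\beta}(a_{\alpha\beta}+1)}+O(q^2).$$

For $K=2$, with $\ell_1=-\ell_2=\ell$, the coefficient of $q$ is

$$\frac{\ell^2}8+\frac{(m_0^2-m^2)(m_\infty^2-m_1^2)}{8(\ell^2-1)}$$

up to a term independent of $\ell$. This agrees with the correction obtained in [1] from the monodromy of Heun's equation.

### 7.3 The $SU(K)$ $\mathcal N=2^*$ theory

For the circular quiver with $r=1$, put $g=\mathsf m(\mathsf m-1)$. The opers on the torus with one minimal puncture have generating function

$$W^{\rm oper}=\widetilde W_{\rm clas}+\widetilde W_{\text{1-loop}}-g\,q\sum_\alpha\prod_{\beta\ne\alpha}\Big(1-\frac g{a_{\alpha\beta}(a_{\alpha\beta}+1)}\Big)+O(q^2).$$

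For $K=2$ and $\ell=a_{11}-a_{12}$, the $\ell$-dependent part of (1.1) is

$$\frac{\ell^2}4+\frac{2g^2q}{\ell^2-1}+O(q^2).$$

The oper is then the Lamé operator $\theta^2-g(z+q/z+\cdots)-E$. Second order perturbation theory around the solution $z^{\ell/2}$ gives the same expression for $E$.
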